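\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\tc}{tc}
\newcommand{\fc}{f_{\mathrm{cyc}}}
\newcommand{\fs}{f_{\mathrm{sph}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\title{Minimum codegrees for tight components, tight cycles and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the size of the largest tight component, tight cycle and triangulated
sphere forced by a minimum codegree condition in a $3$-uniform hypergraph. We
prove that, as functions of the relative codegree, all three have infinitely many
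discontinuities. For tight components this settles a problem of Georgakopoulos,
Haslegrave and Montgomery [European J.\ Combin.\ 77 (2019), 57--67]. For every
large prime power we locate a jump exactly and determine the three functions on
an interval ending at it. We also show that the functions for spheres and for
tight components are identical, which addresses a question of Georgakopoulos,
Haslegrave, Montgomery and Narayanan.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many problems in extremal combinatorics ask how large a connected structure is
forced by a lower bound on degrees. The model result is due to Dirac.

\begin{theorem}[Dirac~\cite{Dirac}]
A graph on $n$ vertices with minimum degree $\delta\ge2$ has a cycle on at least
$\delta+1$ vertices, and a Hamiltonian cycle if $\delta\ge n/2$.
\end{theorem}

Below the Hamiltonicity threshold, the guaranteed length jumps whenever the
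degree condition lowers the possible number of components. Allen, B\"ottcher and
Hladk\'y~\cite{ABH} found similar behaviour for squares of paths and cycles, and
Hng~\cite{Hng} established it for all higher powers. Their guiding idea is that
the $k$th power of a path lies in a single component of cliques. One first works
out how such components can overlap, and then embeds along a clique factor in a
large one. We apply this idea to $3$-uniform hypergraphs, or \emph{$3$-graphs}.

The \emph{minimum codegree} $\delta(G)$ of a $3$-graph $G$ is the least number of
edges containing a pair of vertices. The \emph{tight components} of $G$ are the
classes of the equivalence relation on edges generated by sharing two vertices.
We write $\tc(G)$ for the largest number of vertices covered by a tight
component. A \emph{tight cycle} is a cyclic sequence of distinct vertices in
which any three consecutive ones form an edge, and a \emph{sphere} is a set of
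edges forming a triangulation of $\mathbb S^2$. Each of these lies in one tight
component. The thresholds for spanning copies are known.

\begin{theorem}[R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}; Georgakopoulos,
Haslegrave, Montgomery and Narayanan~\cite{GHMN}]
Let $\gamma>0$ and let $G$ be a $3$-graph on $n\ge n_0(\gamma)$ vertices. If
$\delta(G)\ge(\frac12+\gamma)n$, then $G$ has a spanning tight cycle. If
$\delta(G)\ge(\frac13+\gamma)n$, then $G$ has a spanning sphere.
\end{theorem}

Recent work has treated spanning spheres and spanning tight components under
other degree conditions and in higher uniformity~\cite{ALLR,DHLNZ,ILMPS}. Our
concern is with smaller codegrees. For $0<x<1$ set
\[
f(x):=\lim_{\gamma\downarrow0}\ \liminf_{n\to\infty}\
\min\Big\{\frac{\tc(G)}{n}: |V(G)|=n,\ \delta(G)\ge(x-\gamma)n\Big\}.
\]
Define $\fc(x)$ and $\fs(x)$ in the same way, using the number of vertices of a
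largest tight cycle and of a largest sphere. These functions are non-decreasing,
and $\fc,\fs\le f$. For a positive integer $p$ we define
\[
q_p:=\frac{p^2+1}{(p+1)(p^2+p+1)}\qquad\text{and}\qquad
\ell_p:=\frac{p+1}{p^2+p+1}.
\]

The extremal examples are due to Georgakopoulos, Haslegrave and
Montgomery~\cite{GHM}. Take a projective plane of order $p$, allowing a triangle
when $p=1$, and put $s:=p+1$ and $N:=p^2+p+1$. Split $n$ vertices evenly into $N$
classes, one for each point. Colour each pair between two classes by the line
through the two points. Inside a class, label the vertices evenly by
$\mathbb Z_s$, identify $\mathbb Z_s$ with the lines through the point, and
colour each pair by the sum of its labels. Let $G(p,n)$ be the $3$-graph of
monochromatic triangles. Up to terms depending only on $p$, a pair between
classes has codegree $(s-2+\frac2s)\frac nN=q_pn$, and a pair inside a class has
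codegree at least $(s-1)\frac nN\ge q_pn$. Every tight component is
monochromatic, so it meets at most $s$ classes. Hence
\begin{equation}\label{eq:upper}
f(x)\le\ell_p\quad\text{for }x\le q_p,
\text{ whenever a projective plane of order $p$ exists.}
\end{equation}

\begin{theorem}[Georgakopoulos, Haslegrave and Montgomery~\cite{GHM}]
We have $f(x)=1$ for $x>\frac13$ and $f(\frac13)=\frac23$. Moreover,
\eqref{eq:upper} holds and $f(x)/x\to1$ as $x\to0$.
\end{theorem}

The first assertion is credited there to Mycroft. The authors of~\cite{GHM}
suggested that $f$ has infinitely many discontinuities. To our knowledge, the one
at $\frac13$ is the only one that has been established. The problem of finding
$\fs(x)$ for $x<\frac13$ was raised in~\cite{GHMN} and again by Illingworth,
Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS}.

Our main result shows that, for large $p$, both the codegree and the component
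size of $G(p,n)$ are optimal.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Given $0<\eps<1$
there exists $p_0$ such that the following hold for all integers $p\ge p_0$ and
all $3$-graphs $G$ on $n\ge3$ vertices.
\begin{enumerate}[label=(\roman*)]
\item\label{main:jump} If $\delta(G)>q_pn$, then $\tc(G)>\dfrac{n}{p-1+K/p}$.
\item\label{main:flat} If $\delta(G)\ge\dfrac{n}{p+3-\eps}$, then
$\tc(G)\ge\ell_pn$. If in addition there is no projective plane of order $p$,
then $\tc(G)>\big(\ell_p+(p+1)^{-4}\big)n$.
\end{enumerate}
\end{theorem}

Our second result passes from components to spheres and cycles.

\begin{theorem}\label{thm:transfer}
For every $0<x<1$ we have $\fs(x)=f(x)$ and $\fc(x)\ge\min\{f(x),\frac32x\}$.
\end{theorem}

Together with~\eqref{eq:upper}, these theorems give the following.

\begin{corollary}\label{cor:jumps}
Let $0<\eps<1$, let $p$ be a sufficiently large prime power and let $g$ be any of
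$f$, $\fc$ and $\fs$. Then
\[
g(x)=\ell_p<\frac1p\quad\text{for }\frac1{p+3-\eps}<x\le q_p,\qquad
g(x)\ge\frac1{p-1+K/p}\quad\text{for }x>q_p .
\]
In particular, $g$ is discontinuous at $q_p$, and so $g$ has infinitely many
discontinuities.
\end{corollary}

Thus, for these $p$, the three functions are determined on all but an $o(1)$
proportion of the interval $(q_{p+1},q_p]$. We do not determine them everywhere.
By Theorem~\ref{thm:main}\ref{main:flat} and~\eqref{eq:upper}, doing so would
decide for every large $p$ whether a projective plane of order $p$ exists.

We follow~\cite{ABH,Hng} in analysing the vertices shared by components through
counts of common neighbours, and in embedding along a connected factor. The
analysis itself is different. In their extremal graphs every component has an
exterior of vertices lying in no other component, whereas in $G(p,n)$ every
vertex lies in $p+1$ components. We therefore measure the overlap numerically and
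prove two opposite inequalities for it, both sharp for projective planes. The
lower bound is a stability counterpart, in our setting, of F\"uredi's
theorem~\cite{Furedi} on intersecting families.

Section~\ref{sec:prelim} contains notation and tools. In Section~\ref{sec:main}
we state three main lemmas and deduce our theorems. The two overlap inequalities
are proved in Section~\ref{sec:structure} and combined in
Section~\ref{sec:proofs}. We close with some remarks in
Section~\ref{sec:remarks}, and give the embedding argument in
Appendix~\ref{sec:embedding}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $V$ be a set of $n$ vertices. For $U\subseteq V$ and $g\colon U\to\mathbb R$
we write $\mu(U):=|U|/n$ and $\int_Ug:=\frac1n\sum_{u\in U}g(u)$. The
\emph{measure} of a set of ordered $j$-tuples is its size divided by $n^j$. The
symbols $\EE$ and $\PP$ refer to independent uniform vertices, which may
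coincide. Constants implied by $O(\cdot)$ are absolute, and those implied by
$O_\eps(\cdot)$ depend only on $\eps$. By $a\ll b$ we mean that $a$ is small
enough in terms of $b$. The \emph{link} of a vertex $z$ in a $3$-graph is the
graph, without isolated vertices, formed by the pairs $ab$ for which $abz$ is an
edge.

\subsection{Tools}
We use the following form of F\"uredi's theorem.

\begin{theorem}[F\"uredi~\cite{Furedi}]\label{thm:furedi}
Suppose that $s\ge3$ and that there is no projective plane of order $s-1$. Give
the members of a finite intersecting family of $s$-sets non-negative weights with
sum $W$. Then some element lies in members of total weight at least $W/(s-1)$.
\end{theorem}

The remaining tools are needed only in the appendix.

\begin{lemma}\label{lem:graphs}
Let $F$ be a graph on $m$ vertices with minimum degree at least $D$, an integer.
\begin{enumerate}[label=(\roman*)]
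\item $F$ has a matching with $\min\{D,\lfloor m/2\rfloor\}$ edges
(see~\cite[Lemma 2.1]{Hng}).
\item If $D\ge2m/3$, then $F$ has $\lfloor m/3\rfloor$ disjoint triangles
(Corr\'adi and Hajnal~\cite{CH}).
\end{enumerate}
\end{lemma}

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
Given $r,t$ and $d>0$, let $X_1,\dots,X_r$ be sufficiently large disjoint sets.
Every subset of $X_1\times\dots\times X_r$ of density at least $d$ contains a
product of $r$ sets of size $t$.
\end{theorem}

A tuple $(X_1,\dots,X_r)$ of subsets of $V$ is \emph{$\rho$-regular} for
$\cF\subseteq V^r$ if the density of $\cF$ in $X_1\times\dots\times X_r$ changes
by at most $\rho$ when each $X_i$ is replaced by a subset of size at least
$\rho|X_i|$. We state the weak hypergraph regularity lemma for ordered tuples,
which does not affect its proof. The case $r=2$ is Szemer\'edi's lemma.

\begin{lemma}[Regularity Lemma~\cite{Chung,Szemeredi}]\label{lem:reg}
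Given $\rho>0$ there exists $T_0$ with the following property. Let $|V|\ge T_0$,
and let one or two families $\cF\subseteq V^{r}$ be given, where $r=r(\cF)\le4$.
Then there are $T$ disjoint \emph{clusters} of equal size, with
$1/\rho\le T\le T_0$, which miss at most $\rho|V|$ vertices and are such that,
for each $\cF$, at most $\rho T^r$ of the $r$-tuples of distinct clusters fail to
be $\rho$-regular.
\end{lemma}

\subsection{Properties of some functions}
Throughout the paper we put $s:=p+1$, $N:=s^2-s+1$ and $\theta:=(s-1)/N$, so that
$\ell_p=s/N$. Direct calculation gives
\begin{gather}
\frac1{q_p}=p+2+\frac{p-1}{p^2+1}\le p+\frac{11}5,\qquad
\frac1{\ell_p}=p+\frac1{p+1},\label{eq:inverse}\\
1-sq_p=\theta=\frac1s-O(s^{-3}),\qquad
\frac1{s-1}-\frac sN=\frac1{(s-1)N}.\label{eq:theta}
\end{gather}

\begin{lemma}\label{lem:3x}
We have $f(x)\le3x$ for all $0<x<1$.
\end{lemma}

\begin{proof}
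We may assume that $x\le q_1=\frac13$. Choose $p\in\{1,2,4,8,\dots\}$ with
$q_{2p}<x\le q_p$. By~\eqref{eq:inverse} we have
$1/q_{2p}\le2p+\frac{11}5\le3/\ell_p$, so~\eqref{eq:upper} gives
$f(x)\le\ell_p\le3q_{2p}<3x$.
\end{proof}

\section{Main lemmas and proofs of Theorems~\ref{thm:main}
and~\ref{thm:transfer}}\label{sec:main}

\subsection{Components and colourings}
As in Mycroft's argument (see~\cite{GHM,DHLNZ}), we encode tight components by a
colouring of pairs. It is convenient to colour loops as well.

\begin{defn}
Let $\chi$ be a symmetric map from $V\times V$ onto a set of colours, and put
$N_c(u):=\{v:\chi(u,v)=c\}$. For $x>0$ we call $\chi$ an \emph{$x$-colouring} if
\begin{equation}\label{eq:codeg}
\mu\big(N_c(u)\cap N_c(v)\big)\ge x\qquad\text{whenever }\chi(u,v)=c.
\end{equation}
We write $V_c:=\{u:N_c(u)\ne\varnothing\}$ and $y_c:=\mu(V_c)$. The
\emph{palette} of $u$ is $C(u):=\{c:u\in V_c\}$, and its \emph{rank} is
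$r(u):=|C(u)|$.
\end{defn}

Suppose that $\delta(G)\ge xn>0$. Colour each pair of distinct vertices by the
tight component containing the edges through it, and give each loop $(u,u)$ any
colour already present at $u$. This is an $x$-colouring, and the sets $V_c$ are
the vertex sets of the tight components. The following two lemmas are proved in
Section~\ref{sec:proofs}.

\begin{lemma}[Jump Lemma]\label{lem:jump}
There is a constant $K>0$ such that, for all sufficiently large $s$, every
$x$-colouring with $x>q_{s-1}$ has a colour $c$ with $y_c>1/(s-2+K/s)$.
\end{lemma}

\begin{lemma}[Plateau Lemma]\label{lem:plateau}
Let $0<\eps<1$, let $s$ be sufficiently large and let $x:=1/(s+2-\eps)$. An
$x$-colouring with $y_c<1/(s-1)$ for all $c$ has at most $s^2-s+1$ colours.
\end{lemma}

\subsection{Regularity method}
A large tight component need not contain a large sphere, since it may be held
together by very few edges (see~\cite{GHMN}). The next lemma, proved in
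Appendix~\ref{sec:embedding}, shows that this does not affect our functions.

\begin{lemma}[Embedding Lemma]\label{lem:embedding}
For all $0<x<1$ we have $\fc(x)\ge\min\{f(x),\frac32x\}$ and
$\fs(x)\ge\min\{f(x),3x\}$.
\end{lemma}

We can now deduce our results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the colouring obtained from $G$. Part~\ref{main:jump} follows from
Lemma~\ref{lem:jump} with $x=\delta(G)/n$.

For~\ref{main:flat} we may assume that $y_c\le s/N+s^{-4}$ for all $c$.
By~\eqref{eq:theta} this is less than $1/(s-1)$. Hence every vertex has rank at
least $s$, and by Lemma~\ref{lem:plateau} there are at most $N$ colours. Let
$\beta$ be the measure of the set of vertices of rank greater than $s$. Then
\[
s+\beta\le\EE\,r(u)=\sum_cy_c\le N\max_cy_c .
\]
This gives $\max_cy_c\ge\ell_p$ and $\beta\le Ns^{-4}$. Any two palettes
intersect. So if there is no projective plane of order $p$, then
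Theorem~\ref{thm:furedi}, applied to the palettes of size $s$, gives
\[
1-Ns^{-4}\le1-\beta\le(s-1)\max_cy_c\le1-\frac1N+(s-1)s^{-4}.
\]
This implies $1/N\le s^{-2}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer} and Corollary~\ref{cor:jumps}]
The theorem follows from Lemmas~\ref{lem:3x} and~\ref{lem:embedding} and the
bound $\fs\le f$. For $g=f$ the corollary follows from Theorem~\ref{thm:main}
and~\eqref{eq:upper}. It carries over to $\fs$ and $\fc$ because
$\frac32x\ge1/(p-1)$ whenever $x\ge1/(p+3)$ and $p\ge9$.
\end{proof}

\section{Structure and methods}\label{sec:structure}

In this section $s$ is sufficiently large and $\chi$ is an $x$-colouring with
\begin{equation}\label{eq:standing}
x>\frac1{s+2}\qquad\text{and}\qquad y_c<\frac1{s-2}\quad\text{for all }c.
\end{equation}

\subsection{Overlap and twins}
For $u\in V_c$ put
\[
d_c(u):=\mu(N_c(u)),\qquad \overline N_c(u):=V_c\setminus N_c(u),\qquad
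h_c(u):=\mu(\overline N_c(u))=y_c-d_c(u).
\]
Note that $\sum_{c\in C(u)}d_c(u)=1$. Let $k(u,v):=|C(u)\cap C(v)|\ge1$. The
\emph{overlap} at $u$ is
\begin{equation}\label{eq:h}
h(u):=\sum_{c\in C(u)}h_c(u)=\sum_{c\in C(u)}y_c-1=\EE_v\big(k(u,v)-1\big).
\end{equation}
Its mean $\bar h:=\EE\,h(u)$ satisfies
\begin{equation}\label{eq:squares}
1+\bar h=\EE\,k(u,v)=\sum_cy_c^2 .
\end{equation}

Two vertices are \emph{twins} if they have the same palette; in particular each
vertex is its own twin. Let $w(u)$ be the measure of the set of twins of $u$. Let
$\Lambda_c$ be the measure of the set of pairs in $V_c\times V_c$ which are not
twins and do not have colour $c$. The part of the overlap which does not come
from twins is
\[
\Lambda:=\sum_c\Lambda_c
=\EE\big[(k(u,v)-1)\mathbf 1_{\{u,v\text{ are not twins}\}}\big].
\]
For the colouring defining $G(p,n)$, with equal classes, we have $\bar h=\theta$
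and $\Lambda=0$.

\begin{lemma}\label{lem:basic}
With $\eta:=5s^{-2}$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $u\in V_c$ we have $y_c\ge d_c(u)\ge x$ and $h_c(u)\le\eta$.
\item Every rank lies in $\{s-1,s,s+1\}$, and there are $O(s^2)$ colours.
\item For distinct colours $c,c'$ we have $\mu(V_c\cap V_{c'})\le2\eta$. In
particular, $w(u)\le2\eta$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:codeg} and~\eqref{eq:standing}. The $r(u)$
numbers $d_c(u)$ sum to $1$ and lie strictly between $1/(s+2)$ and $1/(s-2)$.
Together with $\sum_cy_c=\EE\,r(u)$, this gives (ii). For (iii), observe that if
$u\in V_c\cap V_{c'}$, then
$V_c\cap V_{c'}\subseteq\overline N_c(u)\cup\overline N_{c'}(u)$.
\end{proof}

We write $\alpha$ and $\beta$ for the measures of the sets of vertices of rank
$s-1$ and of rank $s+1$, respectively.

\subsection{A lower bound on the overlap}
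Call a pair $(u,v)$ \emph{close} if $k(u,v)\ge0.99s$, and set
\[
\Delta:=\EE\big[(k(u,v)-1)\mathbf 1_{\{(u,v)\text{ is not close}\}}\big].
\]
Twins are close. We first show that other close pairs are controlled by $\Delta$.

\begin{lemma}\label{lem:close}
The close pairs which are not twins have measure at most $28\Delta/s$.
Consequently $\Lambda\le29\Delta$.
\end{lemma}

\begin{proof}
By~\eqref{eq:h}, the vertices close to a given vertex have measure at most
$(s+1)\eta/(0.99s-1)\le7s^{-2}$. Call $u$ \emph{loose} if some $v$ close to $u$
has $C(u)\not\subseteq C(v)$.

Given such $u$ and $v$, pick $c\in C(u)\setminus C(v)$. Every $z\in V_c$ lies in
$V_{c'}$ for the colour $c':=\chi(v,z)$, which belongs to $C(v)$ and so differs
from $c$. Since $|C(v)\setminus C(u)|\le0.01s+1$, Lemma~\ref{lem:basic}(iii)
shows that the vertices $z\in V_c$ with $c'\notin C(u)$ have measure at most
$(0.01s+1)2\eta$. All other $z\in V_c$ have $k(u,z)\ge2$. Hence the vertices $z$
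which have $k(u,z)\ge2$ and are not close to $u$ have measure at least
\[
\frac1{s+2}-(0.01s+1)\frac{10}{s^2}-\frac7{s^2}\ge\frac1{2s}.
\]
It follows that the loose vertices have measure at most $2s\Delta$.

A close pair of non-twins contains a loose vertex, so these pairs have measure at
most $2\cdot2s\Delta\cdot7s^{-2}=28\Delta/s$. The last assertion holds because
$k(u,v)-1\le s$.
\end{proof}

In a projective plane, the $s$ lines through a point outside a given line cut
that line into its $s$ points. The next lemma comes from imitating this.

\begin{lemma}\label{lem:lower}
We have $\bar h\ge\theta+\Lambda/12000-O\big((\alpha+\beta)s^{-2}\big)$.
\end{lemma}

\begin{proof}
We estimate
\[
Q:=\sum_c\PP\big(u,v\in V_c\text{ and }\chi(z,u)=\chi(z,v)
\ \big|\ z\notin V_c\big)
\]
in two ways. First fix $c$ and $z\notin V_c$. The map $\chi(z,\cdot)$ splits
$V_c$ into at most $r(z)$ parts, so by convexity the pairs lying in a common part
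have measure at least $y_c^2/r(z)$. The average of $1/r(z)$ over $z\notin V_c$ is
at least $1/s-2\beta s^{-2}$. By~\eqref{eq:squares} and $\bar h=O(1/s)$ we obtain
\begin{equation}\label{eq:Qlower}
Q\ge\frac{1+\bar h}s-O(\beta s^{-2}).
\end{equation}

Now fix $(u,v)$, write $k:=k(u,v)$, and fix one of the $k$ colours $c$ with
$u,v\in V_c$. If $z\notin V_c$ and $\chi(z,u)=\chi(z,v)$, then $z\in V_{c'}$ for
one of the other $k-1$ common colours $c'$. By~\eqref{eq:standing} we have
$y_{c'}/(1-y_c)\le1/(s-3)$. Therefore $Q\le\EE\,\psi(k(u,v))$, where
\[
\psi(k):=k\min\Big\{1,\frac{k-1}{s-3}\Big\}.
\]
For a pair which is not close,
\[
\psi(k)\le0.995(k-1)\le\frac s{s-1}(k-1)-\frac{k-1}{200}.
\]
For a close pair we use
\[
\psi(k)\le k=\frac s{s-1}(k-1)+\frac{s-k}{s-1}.
\]
The last term is at most $1$, and it is not positive for twins of rank at least
$s$. Pairs of twins of rank $s-1$ have measure at most $2\eta\alpha$. Hence
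Lemma~\ref{lem:close} gives
\begin{equation}\label{eq:Qupper}
Q\le\frac s{s-1}\bar h-\frac\Delta{200}+\frac{28\Delta}s+2\eta\alpha .
\end{equation}
Since $\frac s{s-1}-\frac1s=\frac N{s(s-1)}$, comparing~\eqref{eq:Qlower}
with~\eqref{eq:Qupper} yields
\[
\frac N{s(s-1)}\,\bar h\ge\frac1s+\frac\Delta{300}
-O\big((\alpha+\beta)s^{-2}\big).
\]
Multiply by $s(s-1)/N\in[\frac34,1]$ and use $\Lambda\le29\Delta$.
\end{proof}

\subsection{An upper bound on the overlap}
If $\chi(u,v)=c$ and the sets $\overline N_c(u)$ and $\overline N_c(v)$ are
disjoint, then~\eqref{eq:codeg} gives $h_c(u)+h_c(v)\le y_c-x$. This suggests
considering, for $u\in V_c$, the excess
\[
g_c(u):=2h_c(u)-(y_c-x)=h_c(u)-\big(d_c(u)-x\big).
\]
We have $g_c(u)\le\eta$ and
\begin{equation}\label{eq:gsum}
\sum_{c\in C(u)}g_c(u)=h(u)-\big(1-r(u)x\big).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $U\subseteq V_c$. Then $\int_Ug_c\le12\eta^2$. If $\mu(U)\ge y_c/2$, then
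also $\int_Ug_c\le O(\Lambda_c/s)$.
\end{lemma}

\begin{proof}
If $\mu(U)<12\eta$, then the first bound is trivial and the second does not
apply. So assume that $\mu(U)\ge12\eta$. Let $F$ be the set of pairs in
$U\times U$ which have colour $c$ and are not twins. For $(u,v)\in F$ put
$o(u,v):=\mu(\overline N_c(u)\cap\overline N_c(v))$. By~\eqref{eq:codeg} we have
$x\le y_c-h_c(u)-h_c(v)+o(u,v)$, that is,
\begin{equation}\label{eq:pair}
g_c(u)+g_c(v)\le2o(u,v).
\end{equation}

View $F$ as a bipartite graph between two copies of $U$. By
Lemma~\ref{lem:basic} its minimum degree is at least $|U|-3\eta n\ge\frac34|U|$.
By Hall's theorem, minimum degree $|U|/2$ guarantees a perfect matching.
Removing perfect matchings one at a time, we find at least $|U|/4$ edge-disjoint
ones. Summing~\eqref{eq:pair} over all of them gives
\[
\int_Ug_c\le\frac{4\tau}{\mu(U)},
\]
where $\tau$ is the measure of the set of triples $(u,v,z)$ with $(u,v)\in F$ and
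$z\in\overline N_c(u)\cap\overline N_c(v)$.

Choosing $u\in U$, then $z\in\overline N_c(u)$ and then $v\in\overline N_c(z)$
shows that $\tau\le\mu(U)\eta^2$. This proves the first bound. For the second,
note that $u$ and $v$ are not twins, so at least one of $(z,u)$ and $(z,v)$ is
counted by $\Lambda_c$. The remaining vertex lies in $\overline N_c(z)$. Hence
$\tau\le2\eta\Lambda_c$, and if $\mu(U)\ge y_c/2$ we obtain
$\int_Ug_c\le16\eta\Lambda_c/x=O(\Lambda_c/s)$.
\end{proof}

\section{The proofs of Lemmas~\ref{lem:jump} and~\ref{lem:plateau}}
\label{sec:proofs}

Overlap between non-twins improves the lower bound by a constant multiple of
$\Lambda$, but weakens the upper bound by only $O(\Lambda/s)$. This is what
allows us to locate the jump exactly.

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Let $K$ be a large constant and let $s$ be large in terms of $K$. The implied
constants below do not depend on $K$. Suppose that $y_c\le1/(s-2+K/s)$ for all
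$c$. By~\eqref{eq:inverse}, the assumptions~\eqref{eq:standing} hold.

Let $R$ be the set of vertices of rank at least $s$. Since
$\sum_c\mu(V_c\setminus R)=(s-1)\alpha$, there are only $O(\alpha s^2)$ colours
with $\mu(V_c\cap R)<y_c/2$. Apply Lemma~\ref{lem:upper} with $U=V_c\cap R$,
using the first bound for these colours and the second for all others.
By~\eqref{eq:gsum} we obtain
\[
\int_Rh\le(1-\alpha)(1-sx)-\beta x+O(\alpha s^{-2})+O(\Lambda/s).
\]
For $u\notin R$, equations~\eqref{eq:h} and~\eqref{eq:theta} give
\[
h(u)\le\frac{s-1}{s-2+K/s}-1\le\frac{1-K/s}{s-2}\le\theta-\frac{K-3}{s^2}.
\]
By~\eqref{eq:theta} we also have $1-sx=\theta-s(x-q_p)$. Therefore
\[
\bar h\le\theta-(1-\alpha)s(x-q_p)-\beta x
-\big(K-O(1)\big)\frac\alpha{s^2}+O(\Lambda/s).
\]
Comparison with Lemma~\ref{lem:lower} yields
\[
(1-\alpha)s(x-q_p)+\big(K-O(1)\big)\frac\alpha{s^2}
+\big(x-O(s^{-2})\big)\beta+\Big(\frac1{12000}-O(s^{-1})\Big)\Lambda\le0 .
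\]
For large $K$ and $s$ all four terms are non-negative. The first is positive if
$\alpha<1$ and the second is positive if $\alpha>0$. This is a contradiction.
\end{proof}

For Lemma~\ref{lem:plateau} we first show that vertices of rank $s+1$ are very
rare. A single additional colour then makes the overlap too small.

\begin{proof}[Proof of Lemma~\ref{lem:plateau}]
The assumptions~\eqref{eq:standing} hold. Put $y:=1/(s-1)$. Since $y_c<y$ for all
$c$, we have $\alpha=0$. Let $B$ be the set of vertices of rank $s+1$, so that
$\mu(B)=\beta$. For $u\notin B$, equation~\eqref{eq:h} gives
\begin{equation}\label{eq:A}
h(u)\le sy-1=y\qquad\text{and}\qquad w(u)\le\frac{h(u)}{s-1}\le y^2.
\end{equation}
We also have
\begin{equation}\label{eq:B}
1-(s+1)x\le\frac{1-\eps}s.
\end{equation}
Apply the first bound of Lemma~\ref{lem:upper} with $U=B\cap V_c$ to each of the
$O(s^2)$ colours. By~\eqref{eq:gsum} and~\eqref{eq:B} we get
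$\int_Bh\le\beta(1-\eps)/s+O(s^{-2})$. Together with~\eqref{eq:A} this gives
$\bar h\le(1-\eps\beta)/s+O(s^{-2})$, and so Lemma~\ref{lem:lower} implies
\begin{equation}\label{eq:first}
\beta=O_\eps(s^{-1})\qquad\text{and}\qquad\Lambda=O(s^{-2}).
\end{equation}

\begin{claim}\label{claim:beta}
We have $\beta=O_\eps(s^{-2})$.
\end{claim}

\begin{proof}
Let $a_c$ be the average of $h_c$ on $V_c$, and let $b_c:=\max\{0,y^2-a_c\}$.
Then $y_ca_c$ is the measure of the set of pairs in $V_c\times V_c$ which do not
have colour $c$. Separating twins from non-twins, and using~\eqref{eq:A} and
Lemma~\ref{lem:basic}(iii), we find
\[
y_ca_c\le\Lambda_c+\int_{V_c}w\le\Lambda_c+y_cy^2+2\eta\,\mu(B\cap V_c).
\]
Hence $y_cb_c\le y_c(y^2-a_c)+\Lambda_c+2\eta\,\mu(B\cap V_c)$, whichever term
attains the maximum defining $b_c$. Now $\sum_cy_c\le s+1$ and
$\sum_cy_ca_c=\bar h$. By Lemma~\ref{lem:lower} and~\eqref{eq:first} we obtain
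\begin{equation}\label{eq:deficit}
\sum_cy_cb_c\le(s+1)y^2-\bar h+\Lambda+2\eta(s+1)\beta\le O_\eps(s^{-2}).
\end{equation}
In particular, $\sum_cb_c=O_\eps(s^{-1})$.

Let $u\in V_c$, and consider the pairs in $N_c(u)\times N_c(u)$ which do not have
colour $c$. By~\eqref{eq:codeg} their measure is at most $d_c(u)(d_c(u)-x)$. By
Lemma~\ref{lem:basic}(i) it is at least $y_ca_c-2\eta^2$. Therefore
\[
d_c(u)-x\ge a_c-\frac{2\eta^2}x\ge y^2-b_c-O(s^{-3}).
\]
Put $b(u):=\sum_{c\in C(u)}b_c$. For $u\in B$, summing the last inequality over
$c\in C(u)$ and using~\eqref{eq:B} gives
\[
b(u)\ge(s+1)y^2-\frac{1-\eps}s-O(s^{-2})\ge\frac\eps{2s}.
\]
On the other hand, by Lemma~\ref{lem:basic}(iii), \eqref{eq:deficit} and
$b_c\le y^2$,
\[
\EE\,b(u)^2=\sum_{c,c'}b_cb_{c'}\,\mu(V_c\cap V_{c'})
\le2\eta\Big(\sum_cb_c\Big)^2+y^2\sum_cy_cb_c=O_\eps(s^{-4}).
\]
The claim follows from Markov's inequality.
\end{proof}

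Let $M$ be the number of colours, and suppose that $M\ge s(s-1)+2$. Then
$My\ge s+2y$. As $x\le y_c\le y$, we have $y_c^2\le yy_c-x(y-y_c)$. Summing over
$c$, and using~\eqref{eq:squares} and $\sum_cy_c=s+\beta$, gives
\[
\bar h\le y(s+\beta)-1-x(My-s-\beta)\le y-2xy+\beta(x+y).
\]
By Claim~\ref{claim:beta} the right-hand side is $s^{-1}-s^{-2}+O_\eps(s^{-3})$.
However, Lemma~\ref{lem:lower}, \eqref{eq:theta} and Claim~\ref{claim:beta} give
$\bar h\ge s^{-1}-O_\eps(s^{-3})$. This is a contradiction for large $s$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{\bf The rest of the interval}
It is plausible that $f(x)\ge\ell_p$ for all $x>q_{p+1}$ when $p$ is large. In
the short range not covered by Theorem~\ref{thm:main}\ref{main:flat},
part~\ref{main:jump} gives $f(x)\ge\ell_p-O(p^{-3})$.

\paragraph{\bf Small planes}
This stronger statement fails for $p=1$. Take classes $X_0,X_1,X_2,X_3$ of
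measures $\frac25,\frac15,\frac15,\frac15$. For distinct $i,j\in\{1,2,3\}$, use
colour $0$ between $X_i$ and $X_j$ and colour $i$ between $X_0$ and $X_i$. Inside
$X_i$, let each vertex see two thirds of the class in colour $i$ and one third in
colour $0$. Split $X_0$ into four equal parts, colour the pairs between them
according to the three perfect matchings of $K_4$, and use the colours $1,2,3$
equally at every vertex inside each part. The $3$-graph of monochromatic
triangles has minimum codegree $\frac4{15}n-O(1)$. Hence
$f(\frac4{15})\le\frac35<\ell_1$, although $\frac4{15}>q_2=\frac5{21}$. So the
projective plane constructions are not optimal for every $x$.

\appendix

\section{Embedding Lemma}\label{sec:embedding}

To prove Lemma~\ref{lem:embedding} we find disjoint complete partite blocks in
one robustly connected part of $G$ and join them up. This is the connected factor
method of~\cite{ABH,Hng}, which goes back to \L uczak~\cite{Luczak};
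see~\cite{ABCM} for tight cycles. Connecting edges through octahedra comes
from~\cite{GHMN}, the reservoir comes from~\cite{RRS}, and random samples of
bounded size are used in a similar way in~\cite{ILMPS}.

\subsection{Robust components}
Let $G$ be a $3$-graph on $V$. Let $\Gamma$ be the graph on $V^3$ in which
$(a,b,c)$ and $(a',b',c')$ are adjacent if the six vertices are distinct and all
eight triples in $\{a,a'\}\times\{b,b'\}\times\{c,c'\}$ are edges of $G$. A
\emph{tube} is a path in $\Gamma$ whose triples are pairwise disjoint. Reading
its vertices in order gives a tight path. Moreover, the side faces of its
octahedra form a triangulated cylinder whose boundary consists of the boundaries
of the two end triples.

\begin{lemma}\label{lem:pieces}
Let $1/n\ll\zeta\ll1/L\ll\xi$. Every $3$-graph $G$ on $n$ vertices has at most
$L$ disjoint sets of ordered edges, called \emph{pieces}, with the following
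properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $e$ and $e'$ are vertex-disjoint and lie in the same piece,
and $X\subseteq V$ has $|X|\le\zeta n$, then some tube from $e$ to $e'$ has at
most $L$ inner vertices, none of them in $X$.
\item\label{P2} Among the pairs of ordered edges which differ in exactly one
coordinate, all but at most $\xi n^4$ lie in a common piece.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $1/L\ll\rho\ll d\ll\xi$ and apply Lemma~\ref{lem:reg} to $\Gamma$. In the
reduced graph, join two clusters if they form a $\rho$-regular pair of density at
least $d$. Retain an edge of $\Gamma$ if it lies in such a pair and each of its
ends is adjacent to at least a $d/2$ proportion of the opposite cluster. At most
$dn^6$ edges are not retained. For each component of the reduced graph, the
triples in its clusters which meet a retained edge form a piece.

For~\ref{P1}, take a walk $Y_1,\dots,Y_j$ in the reduced graph, with
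$2\le j\le L/3$, such that $e$ is adjacent to a set $Z_1$ of at least $d|Y_1|/2$
members of $Y_1$ and $e'$ is adjacent to at least $d|Y_j|/2$ members of $Y_j$.
Let $Z_{i+1}$ consist of the members of $Y_{i+1}$ with at least $d|Z_i|/2$
neighbours in $Z_i$. By regularity and induction,
$|Z_{i+1}|\ge(1-\rho)|Y_{i+1}|$. So $e'$ has at least $d|Y_j|/4$ neighbours in
$Z_j$. Working backwards, we find at least $\zeta'n^{3j}$ walks from $e$ to $e'$
with $j$ inner triples, where $\zeta'>0$ depends only on $d$ and $L$. At most
$(L\zeta+o(1))n^{3j}$ of them repeat a vertex or have an inner vertex in $X$.

For~\ref{P2}, suppose that there are $\sigma n^4$ quadruples $(u,v,z,z')$ such
that $(u,v,z)$ and $(u,v,z')$ are distinct ordered edges not in a common piece.
By convexity there are at least $\sigma^9n^8-O(n^7)$ choices of distinct vertices
$u_1,u_2,u_3,v_1,v_2,v_3,z,z'$ for which all nine quadruples $(u_i,v_j,z,z')$ are
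of this kind. For each choice,
\[
(u_1,v_1,z),\ (u_2,v_2,z'),\ (u_3,v_3,z),\ (u_1,v_1,z')
\]
is a path in $\Gamma$, and one of its three edges is not retained. Such an edge
determines six of the eight vertices. Hence $\sigma^9\le6d+o(1)$, and so
$\sigma\le\xi/3$. The same argument applies to the other two coordinates.
\end{proof}

\subsection{Blocks and covers}
A \emph{pattern} is a family $\cF$ of $r$-tuples of distinct vertices, where
$r\le4$, together with a vector $\omega$ of $r$ positive integers with sum
$|\omega|\le9$. A \emph{$t$-block} of the pattern consists of disjoint sets
$U_1,\dots,U_r$ with $|U_i|=t\omega_i$ and $U_1\times\dots\times U_r\subseteq\cF$.
A function $\varphi\colon V\to[0,9]$ \emph{covers} $(v_1,\dots,v_r)\in\cF$ if
$\sum_i\omega_i\varphi(v_i)\ge|\omega|$.

\begin{lemma}\label{lem:blocks}
Let $1/n\ll\xi,1/t$. Given one or two patterns on a set $V$ of $n$ vertices,
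there are a function $\varphi\colon V\to[0,9]$ which covers all but at most
$\xi n^r$ tuples of each pattern, and disjoint $t$-blocks containing at least
$\sum_v\varphi(v)-\xi n$ vertices in total.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reg} with $\rho\ll\xi$. Call a tuple of distinct clusters
\emph{dense} for a pattern if it is $\rho$-regular and has density at least
$\xi/2$. All but at most $\xi n^r$ tuples of each pattern lie in dense tuples.

Give each dense tuple $(X_1,\dots,X_r)$ of each pattern a weight $\lambda\ge0$,
which places load $\lambda\omega_i$ on $X_i$. Maximise the total load, subject to
each cluster having load at most $1$. By linear programming duality, the maximum
equals $\sum_X\varphi(X)$ for some $\varphi\ge0$ on the clusters which satisfies
$\sum_i\omega_i\varphi(X_i)\ge|\omega|$ for all dense tuples. By optimality
$\varphi\le9$. Give each vertex the value of its cluster, and value $0$ if it
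lies in none.

From a dense tuple of weight $\lambda$, greedily take
$\lfloor(1-\rho)\lambda|X_1|/t\rfloor$ blocks. At least a $\rho$ proportion of
every cluster always remains unused, so this is possible by regularity and
Theorem~\ref{thm:erdos}. The blocks contain at least
$(1-\rho)\sum_v\varphi(v)-o(n)$ vertices.
\end{proof}

Given a set $C$ of ordered edges, let $G_C$ be the $3$-graph of edges with an
ordering in $C$. The \emph{cycle pattern} of $C$ is $C$ itself, with
$\omega=(1,1,1)$. The two \emph{sphere patterns} of $C$ are
\begin{enumerate}[label=(\alph*)]
\item all orderings of edges of $G_C$, with $\omega=(1,1,2)$, and
\item all $(a,b,c,z)$ with $abz,acz,bcz\in G_C$, with $\omega=(1,1,1,6)$.
\end{enumerate}
Put $\kappa:=\frac32$ in the cycle case and $\kappa:=3$ in the sphere case. The
cycle case of the next lemma is a fractional, non-spanning counterpart of the
positive codegree threshold of Mycroft and Z\'arate-Guer\'en~\cite{MZ}.

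\begin{lemma}\label{lem:cover}
Let $J\subseteq G_C$ be a $3$-graph on $Y$ vertices, none of them isolated, in
which every pair lying in an edge lies in at least $D$ edges. Suppose that
$\varphi$ covers all tuples inside $V(J)$ of the cycle pattern, or of both sphere
patterns. Then $\sum_{v\in V(J)}\varphi(v)\ge\min\{Y,\kappa D-4\}$.
\end{lemma}

\begin{proof}
We may assume that $D$ is an integer. Let $z$ minimise $\varphi$ on $V(J)$ and
write $\varphi(z)=1-\tau$. We may assume that $0\le\tau\le1$. The function
$\varphi':=\varphi-(1-\tau)$ is non-negative on $V(J)$. It suffices to show that
its sum is at least $\tau(\kappa D-4)$. The link of $z$ in $J$ has minimum degree
at least $D$, and so it has $m\ge D+1$ vertices. We apply
Lemma~\ref{lem:graphs} to this link.

In the cycle case, each edge $ab$ of the link has
$\varphi'(a)+\varphi'(b)\ge3\tau$, and the link has a matching with at least
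$D/2$ edges.

In the sphere case, each edge $ab$ of the link has
$\varphi'(a)+\varphi'(b)\ge4\tau$, and each triangle $abc$ of the link has
$\varphi'(a)+\varphi'(b)+\varphi'(c)\ge9\tau$. If $m\ge3D/2$, then the link has a
matching with at least $3D/4-1$ edges. Otherwise it has at least $(D-1)/3$
disjoint triangles. Each case gives the required bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
We treat cycles and spheres together, using the corresponding patterns. Put
$\nu:=\min\{f(x),\kappa x\}$ and choose
\[
1/n\ll1/t\ll\zeta\ll1/L\ll\xi\ll1/m\ll\gamma'\ll\gamma\ll x .
\]
By the definition of $f$, every $3$-graph on $m$ vertices with minimum codegree
at least $(x-2\gamma')m$ has a tight component on at least $(f(x)-\gamma)m$
vertices. Let $G$ have $n$ vertices and $\delta(G)\ge(x-\gamma')n$, and take the
pieces given by Lemma~\ref{lem:pieces}.

By~\ref{P1}, any two vertex-disjoint members of a piece are joined by at least
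$\zeta n/L$ tubes with disjoint interiors, each of size at most $L$. Select each
vertex independently with probability $\gamma$. By Chernoff's inequality we
obtain a \emph{reservoir} $R$ with $|R|\le2\gamma n$ which, for every such pair,
contains the interiors of at least $\gamma^L\zeta n/(2L)$ of these tubes.

For each piece $C$, apply Lemma~\ref{lem:blocks}, with $\xi/L$ in place of $\xi$,
to the tuples of its patterns which avoid $R$. Let $\varphi_C$ be the resulting
function, raised to $9$ on $R$. Then $\varphi_C$ covers all but at most
$\xi n^r/L$ tuples of each pattern of $C$. There are also disjoint $t$-blocks of
these patterns, avoiding $R$, which contain at least
$\sum_v\varphi_C(v)-19\gamma n$ vertices.

\begin{claim}
Some piece $C$ satisfies $\EE\,\varphi_C(v)\ge\nu-8\gamma$.
\end{claim}

\begin{proof}
Let $S$ consist of $m$ independent uniform vertices. With positive probability
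they are distinct and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\delta(G[S])\ge(x-2\gamma')m$.
\item Any two ordered edges of $G[S]$ which differ in exactly one coordinate lie
in a common piece.
\item For each piece $C$, the function $\varphi_C$ covers all tuples inside $S$
of the patterns of $C$.
\item Each piece $C$ containing an ordered edge of $G[S]$ satisfies
$\sum_{v\in S}\varphi_C(v)\le(\EE\,\varphi_C(v)+\gamma)m$.
\end{enumerate}
Indeed, (ii) and (iii) fail with probability $O(m^4\xi)$. For (i) and (iv),
condition on two or three of the sampled vertices, which fixes the relevant pair
or piece, and apply Hoeffding's inequality to the others. The total probability
of failure is at most $m^3\exp(-\Omega(\gamma'^2m))$.

By (i), $G[S]$ has a tight component $J$ on at least $(f(x)-\gamma)m$ vertices.
Order one of its edges. By (i) and (ii) this ordered edge lies in a piece $C$.
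Changing one vertex at a time and using (ii), we see that $J\subseteq G_C$. By
(iii) and Lemma~\ref{lem:cover} we have $\sum_{v\in S}\varphi_C(v)\ge
(\nu-7\gamma)m$. Now apply (iv).
\end{proof}

Fix such a piece $C$. It has at most $n/t$ blocks, and they contain at least
$(\nu-27\gamma)n$ vertices. Since $Ln/t<\gamma^L\zeta n/(2L)$, we can greedily
make up to $n/t$ connections between vertex-disjoint members of $C$ by tubes with
disjoint interiors in $R$.

In the cycle case, each block has a spanning tight path whose first and last
triples lie in $C$. Joining these paths cyclically by tubes gives a tight cycle
on at least $(\nu-27\gamma)n$ vertices.

In the sphere case, we first find a sphere of $G_C$ in each block. For a block of
type (a), start from a $4$-cycle alternating between $U_1$ and $U_2$. Repeatedly
insert a vertex into a face and join it to two opposite corners. This gives a
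quadrangulation with vertex classes $U_1$ and $U_2$. Place a different vertex of
$U_3$ in each of its $2t-2$ faces and join it to the corners. For a block of type
(b), stack $t-1$ octahedra to obtain a planar triangulation with vertex classes
$U_1,U_2,U_3$. Place a different vertex of $U_4$ in each of its $6t-4$ faces and
join it to the corners. In both cases every resulting face is an edge of $G_C$,
and at most four vertices of the block are missed.

Now merge these spheres one at a time. Take a face of the current sphere which
comes from the most recent block, and a face of the next sphere. Both have
orderings in $C$, so we can join them by a tube. Deleting the two faces and
adding the cylinder of the tube again gives a sphere. We end with a sphere on at
least $(\nu-28\gamma)n$ vertices. As $\gamma$ was arbitrary, the lemma follows.
\end{proof}

\end{document}
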